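\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{cited}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}

\title{Global eigenfunctions and open books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 53C43; 58C40; 57R65}
\keywords{global eigenfunctions; open books; graph manifolds; Cerf theory}

\begin{document}

\begin{abstract}
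We study which closed manifolds carry a $(\lambda,\mu)$-eigenfunction for some
Riemannian metric. This is the topological form of a question of Strichartz.
In dimension at least five we show that an eigenfunction with $\lambda<\mu$ and
regular zero set exists if and only if the manifold is an open book. It is further
shown that every closed manifold of dimension at least five which is
odd-dimensional or simply connected carries a $(\lambda,\mu)$-eigenfunction, for all
prescribed $\lambda<\mu<0$. In dimension three there is a strong obstruction: a closed
orientable manifold carries an eigenfunction if and only if it is a graph manifold
or fibres over the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold. A non-constant smooth function
$f:M\to\C$ is called a \emph{$(\lambda,\mu)$-eigenfunction} if
\[
\Delta f=\lambda f,\qquad \kappa(f,f)=\mu f^2 .
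\]
Here $\Delta$ is the Laplace--Beltrami operator and
$\kappa(\varphi,\psi)=g(\nabla\varphi,\nabla\psi)$ is extended complex bilinearly.
Such constants exist exactly when all powers of $f$ are eigenfunctions of $\Delta$,
see \cite{Kis}.

Strichartz \cite{Str} asked on which Riemannian manifolds these functions exist.
Following Gudmundsson and Sakovich \cite{GS}, they have become a standard tool for
constructing harmonic morphisms. Gudmundsson and Munn \cite{GM} showed that their
regular zero sets are minimal submanifolds.

The global theory was begun by Riedler and Siffert \cite{RS}. They proved that
$\lambda\le\mu<0$, that a generic metric has no eigenfunctions, and that Sasaki
manifolds have many. They also derived the first topological consequences of the
existence of an eigenfunction. Munn and Riedler \cite{MR} then showed that a manifold
with a $(\lambda,\lambda)$-eigenfunction is a mapping torus. The main case
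$\lambda<\mu$ has remained open. The known examples come from special geometry, such
as homogeneous or Sasaki structures, while to our knowledge no closed manifold of
dimension at least three has been ruled out.

In this article we ask which closed manifolds carry an eigenfunction for some metric.
Our main results are as follows.

The argument of an eigenfunction has no critical points. So if $0$ is a regular
value, the argument defines an open book. From dimension five on, this is the only
obstruction:

\begin{theorem}\label{thm:book}
Let $M$ be a closed connected manifold of dimension $n\ge5$ and let $\lambda<\mu<0$.
The following are equivalent:
\begin{enumerate}
\item For some smooth Riemannian metric, $M$ carries a $(\lambda,\mu)$-eigenfunction
which has $0$ as a regular value.
\item $M$ admits an open book decomposition.
\end{enumerate}
Moreover, the binding of any given open book can be made a union of components of the
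zero set.
\end{theorem}

The manifolds satisfying (2) were determined by Winkelnkemper \cite{Win} and Quinn
\cite{Qui}. In the simply connected case the only obstruction is the signature, and
we remove it by allowing finitely many singular zeros:

\begin{theorem}\label{thm:all}
Let $M$ be a closed connected manifold of dimension $n\ge5$. Suppose that $n$ is odd or
that $M$ is simply connected. Then for all $\lambda<\mu<0$ there is a smooth Riemannian
metric on $M$ which admits a $(\lambda,\mu)$-eigenfunction.
\end{theorem}

This applies, for instance, to all homotopy spheres of dimension at least five and to
the manifolds underlying closed hyperbolic manifolds of odd dimension at least five.
It also shows that on these manifolds $\lambda<\mu<0$ is the only constraint on a pair
of distinct eigenvalues.

Every closed $3$-manifold is an open book, but here the answer is very different. We
use the term graph manifold in the sense of Waldhausen \cite{Wal}, so that connected
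sums are included.

\begin{theorem}\label{thm:three}
Let $M$ be a closed connected orientable $3$-manifold and let $\lambda<\mu<0$. Then $M$
carries a $(\lambda,\mu)$-eigenfunction for some smooth Riemannian metric if and only
if $M$ is a graph manifold. Consequently, $M$ carries an eigenfunction for some metric
and some pair of eigenvalues if and only if it is a graph manifold or fibres over the
circle.
\end{theorem}

No regularity of the zero set is assumed here. Thus a hyperbolic rational homology
$3$-sphere has no eigenfunction for any metric. Theorems~\ref{thm:all}
and~\ref{thm:three} settle the existence problem for orientable manifolds in all odd
dimensions.

We briefly describe the proofs. The gradient flow of $\arg f$ preserves the volume and
the function $\log|f|$, which is strictly superharmonic. So the monodromy of the open
book must preserve a function on the page whose Hessian has a negative direction at
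every critical point. On a surface this forces the entropy to vanish, which leads to
Theorem~\ref{thm:three}. In higher dimensions we gather the critical points of a
fibrewise Morse function on a hypersurface along which the function is transversally
maximal, and then flatten the function on this \emph{ridge}. Critical points of index
one cannot be handled in this way, and we trade them for new zeros of $f$. Finally the
metric is found from equations which are linear in the inverse metric and the volume
density.

Several ideas are borrowed. Producing volume preserving flows from closed transversals
is Calabi's method \cite{Cal}. That homoclinic points obstruct first integrals is
classical \cite{Mos}. In pages of dimension four our ridges place attaching circles on
a Heegaard surface, as in the work of Gay and Kirby \cite{GK,GK2}. The closest
topological result that we know of is due to Kitazawa and Saeki \cite{KS}: graph
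manifolds are the orientable $3$-manifolds which admit round fold maps to the plane.
Our construction on graph manifolds combines the Sasaki examples of \cite{RS} with
horizontal open books like those of \cite{EO}. For the flexibility of real
eigenfunctions under changes of the metric see \cite{ADLT}.

Our metrics are smooth but in general not analytic. We do not settle dimension four,
where a regular zero set forces the simplicial volume to vanish by \cite{Kas}. Nor do
we decide which non-simply connected manifolds of even dimension carry eigenfunctions
with singular zeros.

\textbf{Organisation:}
Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:metric} we give a
criterion for a function to be an eigenfunction of some metric, up to a positive
factor. Ridges are constructed in Section~\ref{sec:ridge}. We prove
Theorems~\ref{thm:book} and~\ref{thm:all} in Section~\ref{sec:exist}, and
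Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed connected smooth manifold of dimension $n$, not necessarily
orientable. Rescaling the metric divides $\lambda$ and $\mu$ by the same constant. So
when $\lambda<\mu$ we may and do assume that
\[
\mu=-1,\qquad \lambda=-1-c,\qquad c>0 .
\]

\subsection{The equations in linear form}
For $f:M\to\C$ we put $Z=f^{-1}(0)$ and write $f=e^{u+i\theta}$ on $M\setminus Z$. By
\cite[Lemma 6.1]{RS} the eigenfunction equations read
\begin{equation}\label{eq:polar}
\kappa(u,\theta)=0,\qquad \kappa(\theta,\theta)-\kappa(u,u)=1,\qquad
\Delta\theta=0,\qquad \Delta u=-c
\end{equation}
on $M\setminus Z$. Since $c\ne0$, an eigenfunction has zeros
\cite[Proposition 6.2]{RS}.

A \emph{vector density} $X$ is a vector field with values in densities. Its divergence
is a density which does not depend on a metric, and we write $X(w)$ for the density
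$dw(X)$. We will use the following standard fact. On a bundle with compact connected
fibres, a density with vanishing fibre integrals is the divergence of a vector density
tangent to the fibres. The latter can be chosen linearly and fibre by fibre, and it can
be supported away from the boundary of the fibres if the given density is.

\begin{defn}
A \emph{solution for $f$} is a pair $(\cA,\Omega)$, where $\Omega$ is a positive density
and $\cA=g^{-1}\Omega$ for a Riemannian metric $g$, such that
\begin{equation}\label{eq:lin}
\cA(df,df)=-f^2\,\Omega,\qquad \dv(\cA\,df)=-(1+c)f\,\Omega .
\end{equation}
The solution is called \emph{Riemannian} if $\Omega=dV_g$.
\end{defn}

A Riemannian solution is the same as a metric for which $f$ is an eigenfunction. On
$M\setminus Z$ the equations \eqref{eq:lin} are equivalent to
\begin{equation}\label{eq:lin2}
\begin{gathered}
\cA(du,d\theta)=0,\qquad \cA(d\theta,d\theta)-\cA(du,du)=\Omega,\\
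\dv(\cA\,d\theta)=0,\qquad \dv(\cA\,du)=-c\,\Omega .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:det}
Let $(\cA,\Omega)$ be a solution for $f$ on $M$. Suppose that every point has a
neighbourhood on which either the solution is Riemannian, or there is a nowhere
vanishing vector field $\xi$ with $df(\xi)=0$. Then $f$ has a Riemannian solution.
\end{lemma}

\begin{proof}
Replacing $g^{-1}$ by $g^{-1}+t\,\xi\otimes\xi$ does not change $\cA\,df$. It multiplies
$\det g^{-1}$ by $1+t\,g(\xi,\xi)$, and it preserves positivity as long as this factor is
positive. Write $\log(\Omega/dV_g)=\sum_jw_j$, where $w_j$ has compact support in the
domain of such a field $\xi_j$. Using $\xi_1,\xi_2,\dots$ in turn, multiply
$\det g^{-1}$ by $e^{-2w_1},e^{-2w_2},\dots$
\end{proof}

\subsection{Open books}
A zero of $f$ is \emph{simple} if $df$ has rank two there. It is a \emph{Lefschetz zero}
if $n=2k\ge6$ and $f=z_1^2+\dots+z_k^2$ in some complex coordinates centred at it.

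\begin{defn}
A \emph{book function} is a smooth function $f:M\to\C$ such that $Z\neq\emptyset$, all
zeros are simple or Lefschetz, and $\theta:M\setminus Z\to S^1$ is a submersion. The
level sets of $\theta$ are its \emph{pages}.
\end{defn}

An open book decomposition with non-empty binding is the same as the argument of a book
function with only simple zeros. For a book function and small $\varepsilon>0$, each
component of $\{|f|\le\varepsilon\}$ is, away from $Z$, a bundle over the punctured disc
with closed connected fibres. Further, $\theta$ makes $\{|f|\ge\varepsilon\}$ a bundle
over $S^1$. Its monodromy maps each boundary component of the fibre to itself. Since the
total space is connected, so is the fibre.

\begin{remark}
Allowing an empty binding gives no further manifolds. Let $\theta:M\to S^1$ be a
fibration. A circle transverse to the fibres has a neighbourhood which is the mapping
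torus of the identity or of the reflection $y_1\mapsto-y_1$ of $\R^{n-1}$. Write
$y=(y',y_{n-1})$. Choose $\psi:[0,\infty)\times\R\to\C$ equal to $1$ outside a compact
set and with a single zero, which is simple and interior. Then
$e^{i\theta}\psi(|y'|^2,y_{n-1})$ is a book function.
\end{remark}

\begin{cited}[\cite{Win,Qui}, see also {\cite[Chapters 29, 30]{Ran}}]\label{thm:quinn}
\leavevmode
\begin{enumerate}
\item Every closed manifold of odd dimension admits an open book decomposition.
\item Let $N$ be a compact, oriented, simply connected manifold of even dimension at
least six, with an open book on $\partial N$. This open book extends over $N$ if and
only if an invariant $i(N)$ vanishes, which lies in the Witt group of unimodular, not
necessarily symmetric, bilinear forms over $\Z$. The invariant is additive under gluing
along boundary components. For closed $N$ it is the class of the intersection form. For
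a ball it is, up to sign, the class of the Seifert form of the open book on the
boundary sphere.
\end{enumerate}
\end{cited}

\subsection{Ordered Morse functions}
Let $L$ be a compact connected manifold of dimension $d\ge3$ which is a cobordism from
$R_-\ne\emptyset$ to $R_+\ne\emptyset$. If $R_\pm$ have boundary, the side of $L$ is
assumed to be a product. We consider Morse functions $L\to[\frac12,d-\frac12]$ which
agree near $\partial L$ with a fixed function without critical points. The latter equals
$\frac12$ on $R_-$, equals $d-\frac12$ on $R_+$, and is the projection on the side.

Such a function is called \emph{ordered} if it has no critical points of index $0$ or
$d$, and its critical values of index $j$ lie in $(j-\frac12,j+\frac12)$. For
$1\le j\le d-2$ the level $j+\frac12$ is then connected. The \emph{$j$-th stabilisation}
inserts a cancelling pair of indices $j$ and $j+1$ near a point of this level.

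\begin{cited}[Cerf \cite{Cerf}]\label{thm:cerf}
Ordered functions exist. Up to deformation through ordered functions, stabilisations
are well defined and commute. Any two ordered functions can be deformed into one
another after finitely many stabilisations of each.
\end{cited}

Modern accounts are \cite[Theorems 1.3, 1.6]{Lau} for closed manifolds and
\cite[Theorems 1.3, 1.4 and Section 4]{GK} for oriented cobordisms. The arguments take
place in the interior and do not use an orientation.

\begin{corollary}\label{cor:fibrewise}
Suppose that $L$ has no side. A bundle over $S^1$ with fibre $L$, whose monodromy
$\varphi$ preserves $R_-$ and $R_+$, carries a function which is ordered on every fibre.
\end{corollary}

\begin{proof}
We may assume that $\varphi$ preserves the fixed function near $\partial L$. Let $h$ be
ordered. After stabilising, $h$ and $h\circ\varphi$ can be deformed into one another.
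Counting the critical points of index $1,2,\dots$ in turn shows that the same
stabilisations were used for both. So some stabilisation $h'$ of $h$ is joined to
$h'\circ\varphi$ by a path of ordered functions.
\end{proof}

\section{Construction of the metric}\label{sec:metric}

In this section $n\ge5$ and $f$ is a book function. We denote by $K$ the set of critical
points of the restrictions of $u$ to the pages.

\begin{defn}\label{def:adm}
A \emph{tube} is an embedded circle $\gamma\subset M\setminus Z$, transverse to the
pages, together with functions $w_1,\dots,w_j$ defined near $\gamma$, where $j\le n-2$.
We require that the $w_i$ are constant on $\gamma$, that their differentials are
independent, and that $u$ is a smooth function of $w_1,\dots,w_j$ near $\gamma$.

The function $f$ is \emph{admissible} if for every $p\in K$:
\begin{enumerate}
\item[(A1)] the Hessian of $u$ on the page through $p$ has a negative direction;
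\item[(A2)] $p$ lies on a tube.
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:metric}
Let $f$ be admissible and $c>0$. Then there are a smooth function $\rho>0$ and a metric on
$M$ for which $\rho f$ is a $(-1-c,-1)$-eigenfunction.
\end{proposition}

The proof rests on three lemmas. The first solves the equations near the zero set.

\begin{lemma}\label{lem:zeros}
For small $\varepsilon>0$ there is a solution $(\cA_0,\Omega_0)$ for $f$ on
$U=\{|f|\le\varepsilon\}$ which is Riemannian near the Lefschetz zeros. On each component
of $U$, the push-forward of the density $\cA_0(du,du)$ under $f$ is rotation invariant.
\end{lemma}

\begin{proof}
We begin near a Lefschetz zero. Let $r$ be the radius in $\C^k$, and write the round
metric of $S^{2k-1}$ as $\eta^2+g_H$, where $\eta$ is the standard contact form.
Consider
\[
g_*=dr^2+a(r)^2\eta^2+b(r)\,g_H .
\]
We have $f=r^2Q$, where $Q$ is the restriction of a holomorphic quadratic form to the
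sphere. The Reeb field multiplies $Q$ by $2i$, the horizontal gradient of $Q$ is
isotropic, and the horizontal Laplacian multiplies $Q$ by $-4(k-1)$. The eigenfunction
equations therefore become
\[
\frac1{a^2}=\frac1{r^2}+\frac14,\qquad
(k-1)\,b'+\Big(\frac{a'}a-\frac1r+\frac{cr}2\Big)b=2(k-1)\,r .
\]
The coefficient of $b$ is a smooth odd function. Hence the solution with $b(0)=0$ is even
and equals $r^2+O(r^4)$, and the same holds for $a^2$. So $g_*$ is a smooth metric near
$0$. It gives a Riemannian solution $(\cA_*,\Omega_*)$ which is invariant under the
scalar action of $U(1)$.

Multiply this solution by a cut-off function $\chi(r^2)$ which equals $1$ near $0$. The
first equation in \eqref{eq:lin} persists, and the second acquires the error
\[
\cA_*(d\chi,df)=f\,e,\qquad e=4\chi'(r^2)\,\Omega_* .
\]
Do this at all Lefschetz zeros. Let $Z'$ be obtained from $Z$ by removing very small
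balls around them. For small $\varepsilon$ we identify a part of $U$ with
$Z'\times D_\varepsilon$, such that $f$ is the projection $z=x+iy$ and $\chi=1$ near the
closure of the rest of $U$.

We work on one component of $Z'$ at a time. By $U(1)$-invariance the push-forward of $e$
to the disc has the form $\bar e(|z|^2)\,dx\,dy$ with $\bar e$ smooth. Let $\omega\ge0$ be a
density of total mass one, compactly supported in the interior of this component and
positive wherever $\chi<1$. With $R=x\partial_y-y\partial_x$ we add the pair
\[
\Omega_1=\omega\,dx\,dy,\qquad
\cA_1=\big(\alpha(|z|^2)(\partial_x\otimes\partial_x+\partial_y\otimes\partial_y)
+R\otimes R\big)\,\Omega_1,
\]
where $2\alpha'=-c-\bar e$ and $\alpha(0)=1$. We decrease $\varepsilon$ so that
$\alpha>0$. One has
\[
\cA_1(dz,dz)=-z^2\Omega_1,\qquad \dv(\cA_1dz)=(2\alpha'-1)\,z\,\Omega_1 .
\]
The total error in the second equation is now $z(e-\bar e\,\Omega_1)$, which has vanishing
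fibre integrals. So it equals $-\dv B$ for a complex vector density $B$ which is tangent
to the fibres and supported away from $\partial Z'$. Add the symmetric tensor
\[
\operatorname{Re}B\otimes\partial_x+\partial_x\otimes\operatorname{Re}B
+\operatorname{Im}B\otimes\partial_y+\partial_y\otimes\operatorname{Im}B .
\]
It maps $dz$ to $B$, so both equations in \eqref{eq:lin} now hold.

The resulting tensor is positive definite on the span of $dx$ and $dy$, and it is
positive definite on the whole cotangent space near $\partial Z'\times D_\varepsilon$.
Adding a large semidefinite tensor tangent to the fibres, supported away from
$\partial Z'$, makes it positive definite everywhere and does not affect the equations.
Only $\chi\cA_*$ and $\cA_1$ contribute to $\cA_0(du,du)$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:flow}
Assume (A2) and let $E=\{|f|\ge\varepsilon\}$. There is a vector density $Y$ on $E$ with
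$Y(u)=0$, $Y(\theta)>0$ and $\dv Y=0$.
\end{lemma}

\begin{proof}
Call $p\in M\setminus Z$ \emph{good} if there is a compactly supported divergence free
vector density $Y$ on $M\setminus Z$ with $Y(u)=0$ and $Y(\theta)\ge0$, such that
$Y(\theta)>0$ at $p$. The good points form an open set. By compactness of $E$ it suffices
to show that every point is good.

A tube has a neighbourhood which is the mapping torus of an orthogonal map of a small
ball, with the $w_i$ among the coordinates of the ball. The suspension field, multiplied
by the Euclidean density and a radial cut-off function, shows that all points of the
tube are good. In particular $K$ consists of good points.

There is a vector field $V$ on $M\setminus Z$ with $V(\theta)=1$ and $V(u)=0$. Indeed it
exists locally, near $K$ by (A2) and elsewhere because $(u,\theta)$ is a submersion. The
level sets of $u$ are compact, so $V$ is complete. Its flow preserves $u$ and $d\theta$,
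hence also $K$ and the set of good points.

Let $p\notin K$ and let $q$ be an $\omega$-limit point of its orbit. If $q\in K$, the
orbit meets the open set of good points. If $q\notin K$, the orbit returns repeatedly to
a small neighbourhood of $q$ in the regular part of the level set of $u$. A segment of
the orbit can then be closed up, within this regular part, to an embedded circle
transverse to the pages. This circle is a tube with $w_1=u$, and it meets the orbit. In
both cases $p$ is good.
\end{proof}

\begin{lemma}\label{lem:page}
Let $P$ be a compact manifold with non-empty boundary and a positive density $\omega$.
Let $u:P\to\R$ attain its minimum exactly on $\partial P$ and be regular there. Suppose
that the Hessian of $u$ has a negative direction at every critical point. Then there is a
positive definite symmetric tensor $T$ with $\dv_\omega(T\,du)=-c$.
\end{lemma}

\begin{proof}
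Let $\mathcal S$ be the set of smooth functions $s\ge0$ of the form
$s=-\dv_\omega(T\,du)$ with $T$ positive semidefinite. It is closed under addition. We
claim that it contains every smooth $s\ge0$.

Let $a$ be the supremum of all $a'$ such that $\mathcal S$ contains every $s\ge0$ supported
in $\{u<a'\}$. Integration along the lines of a collar shows that $a>\min u$. Suppose that
$a$ is finite, and let $u(p)=a$. There are coordinates $(x,y)\in\R\times\R^{\dim P-1}$
centred at $p$ in which $\omega=|dx\,dy|$, and
\[
\partial_xu<0\ \text{ if $p$ is regular},\qquad
\partial_xu=-x\cdot(\text{a positive function})\ \text{ if $p$ is critical}.
\]
In the second case this follows from the implicit function theorem, applied along a
negative direction of the Hessian. In both cases the density is normalised by
reparametrising $x$.

Let $\beta(x)$ be a cut-off function with small support, with $\beta=1$ for
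$|x|\le\delta$ and $x\beta'\le0$. For $s\ge0$ supported sufficiently close to $p$ put
\[
J=-\beta(x)\Big(\int_{x_0}^xs(t,y)\,dt\Big)\partial_x ,
\]
where $x_0=-\delta$ if $p$ is regular and $x_0=0$ if $p$ is critical. Then
$J=\tau\,(\partial_xu)\,\partial_x$ for a smooth compactly supported function $\tau\ge0$.
Further,
\[
\dv_\omega J=-s+s_1,\qquad s_1=-\beta'(x)\int_{x_0}^xs(t,y)\,dt\ \ge0 .
\]
The function $s_1$ is supported in $\{u<a\}$. So $s_1\in\mathcal S$, and hence
$s\in\mathcal S$. A partition of unity along the compact level $\{u=a\}$ now contradicts
the definition of $a$. This proves the claim.

Finally let $T_0$ be any positive definite tensor, so small that
$s=c+\dv_\omega(T_0du)$ is positive. If $s=-\dv_\omega(T_1du)$ with $T_1\ge0$, then
$T=T_0+T_1$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
We first look for vector densities $X,Y$ on $M\setminus Z$ with
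\begin{equation}\label{eq:XY}
X(\theta)=Y(u)=0,\qquad Y(\theta)>0,\qquad \dv Y=0,\qquad \dv X=-c\,Y(\theta).
\end{equation}
Choose $u_1<u_2$ so negative that $\{u\le u_2\}$ lies in the interior of the set $U$ of
Lemma~\ref{lem:zeros} and is disjoint from $K$.

\emph{The inner part.} By \eqref{eq:lin2} the pair $X_0=e^{-cu}\cA_0du$,
$Y_0=e^{-cu}\cA_0d\theta$ satisfies \eqref{eq:XY} on $U\setminus Z$, and
$0<X_0(u)<Y_0(\theta)$.

\emph{The outer part.} On $E=\{u\ge u_1\}$ take $Y_1$ from Lemma~\ref{lem:flow} and put
$V=Y_1/Y_1(\theta)$. The flow of $V$ identifies $E$ with the mapping torus of a
diffeomorphism $\varphi$ of a compact page $P$. It preserves $u$ and the density $\omega$
given by $Y_1(\theta)=\omega\,|d\theta|$. By (A1) we can take $T$ from
Lemma~\ref{lem:page}. Then $\varphi^*T$ solves the same linear equation. Interpolating
between the two, we obtain a smooth positive definite tensor $T$ along the pages of $E$.
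With $X_1=Y_1(\theta)\,T\,du$, the pair $(X_1,Y_1)$ satisfies \eqref{eq:XY}. Since
$\varphi$ maps each component of $\partial P$ to itself, the flux of $T\,du$ through such
a component does not depend on $\theta$.

\emph{Gluing.} Consider a component of $\{u_1\le u\le u_2\}$. It is a bundle over an
annulus with closed connected fibres. Denote the push-forwards of $X_j(u)$ and
$Y_j(\theta)$ by $a_j\,|du\,d\theta|$ and $b_j\,|du\,d\theta|$. By \eqref{eq:XY} we have
$\partial_\theta b_j=0$ and $\partial_ua_j=-c\,b_j$. The function $a_0$ is independent of
$\theta$ by Lemma~\ref{lem:zeros}, and so is $a_1$ by the remark on the flux.

After multiplying $Y_1$, and thus $X_1$, by a small constant, we have
$a_1(u_2)<a_0(u_1)$ on every component. So there is a function $a(u)>0$ with $a'<0$ which
equals $a_0$ near $u_1$ and $a_1$ near $u_2$. Put $b=-a'/c$. Let $\chi(u)\in[0,1]$ equal
$1$ near $u_1$ and $0$ near $u_2$, and set
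\[
X=a\Big(\chi\frac{X_0}{a_0}+(1-\chi)\frac{X_1}{a_1}\Big),\qquad
Y=b\Big(\chi\frac{Y_0}{b_0}+(1-\chi)\frac{Y_1}{b_1}\Big).
\]
Then $\dv Y=0$. The density $\dv X+c\,Y(\theta)$ vanishes near $u_1$ and $u_2$, and its
fibre integrals vanish. We remove it by adding to $X$ a vector density tangent to the
fibres. This gives a solution of \eqref{eq:XY} on $M\setminus Z$, with $X(u)>0$ on
$\{u\le u_2\}$.

\emph{The metric.} Choose $F:\R\to\R$ with $0<F'\le1$, with $F(t)=t$ on a neighbourhood
of $(-\infty,u_1]$, and with $F'(u)\,X(u)<Y(\theta)$. This is possible because
$X(u)<Y(\theta)$ near $\{u\le u_1\}$ and $E$ is compact. Put $\hat u=F(u)$ and
\[
\Omega=e^{c\hat u}\big(Y(\theta)-X(\hat u)\big)>0 .
\]
There is a positive definite $\cA$ with
\[
\cA\,d\hat u=e^{c\hat u}X,\qquad \cA\,d\theta=e^{c\hat u}Y .
\]
As these conditions are convex, it suffices to satisfy them locally. Near
$\{u\le u_1\}$ we take $\cA_0$. On $\{u\ge u_2\}$ we take
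$e^{c\hat u}\,Y_1(\theta)\,(V\otimes V+T/F')$. In between we take
\[
e^{c\hat u}\Big(\frac{X\otimes X}{X(\hat u)}+\frac{Y\otimes Y}{Y(\theta)}\Big)
\]
plus a tensor which is tangent to the fibres of $f$ and positive definite along them.

By \eqref{eq:XY} we have $\dv(e^{c\hat u}Y)=0$ and $\dv(e^{c\hat u}X)=-c\,\Omega$. So
\eqref{eq:lin2} holds for $\hat u$ and $\theta$. Near $Z$ we have $\hat u=u$ and
$(\cA,\Omega)=(\cA_0,\Omega_0)$. Hence $(\cA,\Omega)$ is a solution for
$\hat f=e^{\hat u-u}f$ on all of $M$.

This solution is Riemannian near the Lefschetz zeros. Near any other point there is a
nowhere vanishing vector field which annihilates $\hat f$. At points of $K$ this holds
because $j\le n-2$ in Definition~\ref{def:adm}, and elsewhere because $\hat f$ is a
submersion. Lemma~\ref{lem:det} concludes the proof.
\end{proof}

\section{Ridges of fibrewise Morse functions}\label{sec:ridge}

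Throughout this section $\theta:\cC\to S^1$ is a bundle with compact fibres of dimension
$m\ge4$, and $h:\cC\to[a,b]$ is a function with $\partial\cC=h^{-1}(\{a,b\})$. We assume
that $h$ is Morse on every fibre and has no critical points on the boundary. Critical
points and indices always refer to the restrictions to the fibres.

\begin{defn}
A \emph{ridge} of $h$ is a properly embedded compact hypersurface $\cW\subset\cC$,
transverse to the fibres, with the following properties. It contains all critical points
of $h$, and $v=h|_\cW$ has no further critical points. Its interior has a tubular
neighbourhood with coordinates $(w,x)\in\cW\times\R$ in which
\[
\theta=\theta(w),\qquad h=v(w)-x^2 .
\]
\end{defn}

The main step towards Theorem~\ref{thm:book} is the following result.

\begin{proposition}\label{prop:ridge}
Suppose that all critical points of $h$ have the same index $k$, where $2\le k\le m-1$.
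Then $h$ can be changed, away from $\partial\cC$, into a function with the same properties
which has a ridge.
\end{proposition}

\begin{proof}
We treat the components of $\cC$ separately and discard those without critical points.
After lifting $\theta$ to a finite cover of $S^1$, the fibre $C$ is connected. Write $\cC$
as the mapping torus of $\varphi:C\to C$. Then $h$ is a path of Morse functions from $h_0$
to $h_0\circ\varphi$. Let $F_1,\dots,F_r$ be the components of the upper boundary of $C$.

\emph{Step 1: data.} A \emph{datum} $D$ on $C$ consists of:
\begin{itemize}
\item a Morse function $h$ as above;
\item at each critical point $p$, the germ of a chart $(x,y)\in\R^k\times\R^{m-k}$ in
which $h=h(p)-|x|^2+|y|^2$;
\item a vector field $\xi$ which equals $(-x,y)$ near the critical points and satisfies
$\xi(h)>0$ elsewhere.
\end{itemize}
We identify charts which differ by an element of $O(k)\times O(m-k)$ fixing the coordinate
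$x_1$. As $k\ge2$, the possible charts at a critical point then form a connected space.
So there is a path of data from some datum $D_0$ to $\varphi^*D_0$.

Call a datum \emph{generic} if no trajectory of $\xi$ connects two critical points. By
transversality (see \cite[Section 1]{Lau}) we may assume that the path consists of generic
data, except at finitely many interior times at which a handle slide occurs. At such a
time there is exactly one connecting trajectory, the two invariant manifolds have only its
tangent line in common, and the path crosses the hypersurface of such data transversally.
We call this hypersurface the \emph{wall}.

\emph{Step 2: splittings.} Let $D$ be generic and let $F$ be a regular level. The critical
points above $F$ have attaching spheres in $F$, and those below have belt spheres. All
these spheres are disjoint. The flow of $\xi$ carries the hypersurface $\{x_1=0\}$ of each
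chart to a germ of co-oriented hypersurface near the corresponding sphere, which we call
its \emph{trace}. The trace of a belt sphere contains this sphere. The trace of an
attaching sphere cuts it transversally in an equator.

Let $L$ be the complement in $F$ of the thin tubular neighbourhoods $\{|x||y|<\varepsilon\}$
of the spheres, and let $R_\pm\subset\partial L$ be given by $\pm x_1\ge0$. The flow
identifies the triples $(L,R_-,R_+)$ for different levels. In the upper boundary the
spheres have codimension $k\ge2$, so $L$ has exactly one component $L_i$ for each $F_i$.
Each $F_i$ meets a belt sphere, since otherwise it would flow down to a product component
of $C$. Hence each $L_i$ meets both $R_-$ and $R_+$.

A \emph{splitting} is a closed hypersurface $S\subset F$ which divides $F$ into two sides
$F^-$ and $F^+$ and agrees with the co-oriented traces near the spheres, such that:
\begin{itemize}
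\item $L\cap F^-$ arises from a collar of $R_-$ by attaching $1$-handles;
\item $L\cap F^+$ arises from a collar of $R_+$ by attaching handles of indices between $1$
and $m-3$.
\end{itemize}
After thickening $R_-\cap R_+$ to a side, $L_i$ is a cobordism of dimension $m-1\ge3$ as in
Theorem~\ref{thm:cerf}. The splittings correspond to the levels $\frac32$ of ordered
functions on the $L_i$. The first stabilisation adds a trivial $1$-handle to $F^-$, and the
other stabilisations do not change $S$. So splittings exist, and any two become isotopic,
relative to the traces, after adding trivial $1$-handles.

Let $W(D,S)\subset C$ be the closure of the union of the trajectories through $S$. It is a
smooth hypersurface which is tangent to $\xi$ and equals $\{x_1=0\}$ near each critical
point. It divides $C$ into two sides. Let $e_i(S)$ be the Euler characteristic of the part
of $F_i$ on the negative side. A trivial $1$-handle in $L_i$ lowers $e_i$ by one and does
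not change the other $e_j$. Hence for large $N$ the splitting $S$ has a stabilisation $S[N]$
with $e_1=\dots=e_r=-N$. For two splittings $S$ and $S'$, the stabilisations $S[N]$ and
$S'[N]$ are isotopic once $N$ is large. We write $W_N(D)=W(D,S[N])$.

For generic data write $D\sim D'$ if, for all large $N$, the pairs $(D,W_N(D))$ and
$(D',W_N(D'))$ are joined by a smooth path $(D_t,W_t)$. Here $W_t$ must be a properly
embedded co-oriented hypersurface, tangent to $\xi_t$ and equal to $\{x_1=0\}$ near the
critical points. This is an equivalence relation. By the isotopy extension theorem, data
joined by a path of generic data are equivalent.

\emph{Step 3: crossing the wall.} We show that the generic data on the two sides of a point
of the wall are equivalent. Let the connecting trajectory run from $p$ up to $q$, and let
$F$ be a regular level between them. The belt sphere $\Sigma_p$ and the attaching sphere
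$\Sigma_q$ meet in one point $o\in F$, and their tangent spaces intersect trivially there.
All other spheres in $F$ are disjoint from these two and from each other.

We may move the datum within the wall, because the nearby data on either side then move
through generic data. First rotate the chart at $q$ so that $o$ lies on the equator of
$\Sigma_q$. Choose coordinates $(x',y',z)\in\R^{k-1}\times\R^{m-k-1}\times\R$ on $F$, centred
at $o$, with
\[
\Sigma_q=\{y'=0,\ z=0\},\qquad \Sigma_p=\{x'=0,\ z=0\},
\]
and such that $x'_1$ has the same sign on $\Sigma_q$ as the coordinate $x_1$ at $q$.

An isotopy supported near $o$ and preserving $\Sigma_q$ makes the trace of $\Sigma_q$ equal
to $\{x_1'=0\}$ near $o$. A second one, preserving $\Sigma_p$, does the same for the trace
of $\Sigma_p$. Here the co-orientation can be matched because $\Sigma_p$ has codimension
$k\ge2$. We realise these isotopies by changing $\xi$ just above and just below $F$,
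respectively. The two traces now fit together to form one co-oriented hypersurface $S_0$
near $\Sigma_p\cup\Sigma_q$.

Let $\psi_\tau$ be an isotopy of $F$, supported near $o$, which preserves $x_1'$ and is the
translation by $\tau$ in the $z$-direction on a smaller ball. Inserting it into the flow
just above $F$ gives a path of data $D_\tau$ which crosses the wall transversally at
$\tau=0$. For all small $\tau$, the hypersurface $S_0$ agrees with the traces of both
$\Sigma_p$ and $\psi_\tau(\Sigma_q)$.

Choose functions $\rho_p,\rho_q\ge0$ on $F$ which vanish exactly on $\Sigma_p$ and $\Sigma_q$,
are non-degenerate in the normal directions, and near $o$ equal $|x'|^2+z^2$ and
$|y'|^2+z^2$. Put $\rho_\tau=\rho_p\cdot(\rho_q\circ\psi_\tau^{-1})$. Near $o$ we have
\[
\rho_\tau=\big(|x'|^2+z^2\big)\big(|y'|^2+(z-\tau)^2\big).
\]
For small $\delta$, neither $\rho_0$ nor $\rho_0|_{S_0}$ has a critical value in $(0,\delta]$.
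For small $\tau\ne0$, both $\rho_\tau$ and $\rho_\tau|_{S_0}$ have exactly one critical point
with value in $(0,\delta]$, namely $(0,0,\tau/2)$. It has index one for both functions.
Consequently, on each side of $S_0$, the set $\{\rho_\tau\le\delta\}$ arises from the thin
neighbourhoods of the two spheres by adding a collar and one $1$-handle.

Let $L'$ be the complement in $F$ of $\{\rho_0<\delta\}$ and of thin neighbourhoods of the
other spheres. The hypersurface $S_0$ and the other traces divide $\partial L'$ into two
parts, and each component of $L'$ meets both. Extend $S_0$ and these traces to a closed
hypersurface $S$ by the level $\frac32$ of an ordered function on each component of $L'$.
For small $\tau$ the set $\{\rho_\tau\le\delta\}$ is isotopic to $\{\rho_0\le\delta\}$ by a
small isotopy preserving $S_0$. So by the previous paragraph $S$ is a splitting for $D_\tau$
for all small $\tau\ne0$, of either sign. The same is true after adding trivial $1$-handles
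inside $L'$.

The hypersurface $W(D_\tau,S)$ is also defined for $\tau=0$, and it depends smoothly on
$\tau$. Indeed, the only connecting trajectory crosses $F$, so above and below $F$ it is
obtained exactly as for a generic datum. The numbers $e_i$ are constant along this path.
Stabilising inside $L'$ until all of them equal $-N$, we obtain $D_{-\tau}\sim D_\tau$.

\emph{Step 4: conclusion.} We have shown that $D_0\sim\varphi^*D_0$. All $e_i$ are equal for
$W_N(D_0)$, so $\varphi^*W_N(D_0)$ represents $W_N(\varphi^*D_0)$, even if $\varphi$ permutes
the $F_i$. A path joining the two pairs defines a function $h$ and a co-oriented
hypersurface $\cW$ on the mapping torus. As $\cW$ is tangent to $\xi$, the function $h|_\cW$
has no critical points besides those of $h$.

Let $x$ be a defining function of $\cW$ which equals $x_1$ near the critical points. Near
$\cW$ there is a vector field $\nu$, tangent to the fibres, with $\nu(x)=1$ and $\nu(h)=-2x$.
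It exists locally: near the critical points take $\partial_{x_1}$, and elsewhere $dx$ and
$dh$ are independent on the fibres. The flow of $\nu$ gives the required tubular
neighbourhood.
\end{proof}

\begin{corollary}\label{cor:flat}
Under the assumptions of Proposition~\ref{prop:ridge}, $h$ can be changed away from
$\partial\cC$ into a function $u$ which satisfies (A1) and (A2) at all of its critical
points.
\end{corollary}

\begin{proof}
Take a ridge, and an interval $[a_0,a_1]\subset(a,b)$ whose interior contains all critical
values. Choose a smooth function $\chi(t)\ge t$ which equals $t$ near $a$ and $b$, is
constant on $[a_0,a_1]$, and has $\chi'>0$ elsewhere. Let $\beta(x)$ be a cut-off function
with small support, with $\beta=1$ near $0$ and $x\beta'\le0$. Put
\[
u=v-x^2+\beta(x)\big(\chi(v)-v\big)
\]
near $\cW$, and $u=h$ elsewhere. In the tubular neighbourhood $x\,\partial_xu<0$ for $x\ne0$.
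So the critical set of $u$ is
\[
K=\{x=0,\ a_0\le v\le a_1\},
\]
and near $K$ we have $u=\chi(v)-x^2$. This gives (A1).

The set $K$ is a compact bundle over $S^1$. Every interior point of $K$ lies on a circle in
the interior which is transverse to the fibres, and this circle is a tube with $w_1=x$.
Every point of $\partial K$ lies on a transverse circle in $\partial K$, which is a tube with
$(w_1,w_2)=(x,v)$.
\end{proof}

\section{Existence of eigenfunctions}\label{sec:exist}

We now combine the two previous sections.

\begin{proposition}\label{prop:adm}
Let $n\ge5$ and let $f_0$ be a book function on $M$. Then there is an admissible book
function $f$ which is a constant multiple of $f_0$ near the zero set of $f_0$, and whose
other zeros are all simple.
\end{proposition}

\begin{proof}
Put $m=n-1\ge4$ and $\theta=\arg f_0$. After multiplying $f_0$ by a large constant we may
assume that $E=\{|f_0|\ge e^{1/2}\}$ is a bundle over $S^1$ with connected fibre $P$, and
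that $f_0$ is a submersion on $\{0<|f_0|\le e^{1/2}\}$.

\emph{The maximum.} A section in the interior of $E$ has a neighbourhood which is the mapping
torus of the identity or of the reflection $y_1\mapsto-y_1$ of $\R^m$. Write $y=(y',y_m)$. Let
$\chi$ vanish on $[0,1]$, have positive derivative on $(1,\infty)$, and be unbounded. On the
ball bundle $\mathcal B=\{y_m^2+\chi(|y'|^2)\le1\}$ define
\[
h=m+\tfrac12-y_m^2-\chi(|y'|^2).
\]
The critical set is $\{y_m=0,\ |y'|\le1\}$, and (A1) holds on it. So does (A2), with $w_1=y_m$
at its interior points and $(w_1,w_2)=(y_m,|y'|^2)$ at its boundary points.

The closure of $E\setminus\mathcal B$ is a bundle of connected cobordisms from $\partial P$ to
$S^{m-1}$. By Corollary~\ref{cor:fibrewise} it carries a fibrewise ordered function $h$. We
choose it to fit smoothly with $\log|f_0|$ at the level $\frac12$ and with the above function
at the level $m-\frac12$. Replace $f_0$ by $e^{h+i\theta}$ on $E$, and put
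$\cC_k=\{k-\frac12\le h\le k+\frac12\}$.

\emph{Indices $2,\dots,m-1$.} For these values of $k$ we apply Corollary~\ref{cor:flat} to
$\cC_k$.

\emph{Index one.} On $\cC_1$ the function $-h$ has index $m-1$. By
Proposition~\ref{prop:ridge} we may assume that it has a ridge $\cW$. Near $\cW$ we then have
\[
h=v(w)+x^2,
\]
where the critical points of $v$ have index one. Choose intervals
$J\subset(b_0,b_1)$ and $[b_0,b_1]\subset(\frac12,\frac32)$ such that $J$ is compact and
contains all critical values of $v$ in its interior. Choose $G:[b_0,b_1]\to\R$ such that:
\begin{itemize}
\item $|G(t)|\le e^t$, and $G(t)=e^t$ near both endpoints;
\item $G$ has exactly two critical points $t_+$ and $t_-$, a non-degenerate maximum and a
non-degenerate minimum, and exactly two zeros $t_0$ and $t_1$;
\item $t_+<J<t_0<t_-<t_1$, and $|G(t_-)|<\min_JG$.
\end{itemize}
In particular $G$ is positive and strictly decreasing on $J$, and both zeros are simple.

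Let $\beta(x)$ be a cut-off function as before, supported in $(-\delta,\delta)$ for a small
$\delta$. On the rectangle $[b_0,b_1]\times[-\delta,\delta]$ define
\[
\Psi(t,x)=e^{2(t+x^2)}-\beta(x)\big(e^{2t}-G(t)^2\big).
\]
Then $x\,\partial_x\Psi>0$ for $x\ne0$. Near $x=0$ we have $\Psi=G^2+x^2H^2$ for a smooth
function $H>0$. The map $G+ixH$ has simple zeros of opposite degrees at $(t_0,0)$ and
$(t_1,0)$, and both lie to the right of $J$. Hence there is a smooth complex function $\psi$
on the rectangle with $|\psi|^2=\Psi$, which equals $G+ixH$ near these two points and is
positive near the boundary of the rectangle and near $\{t\le\max J\}$. We replace
$e^{h+i\theta}$ by
\[
f=e^{i\theta}\,\psi(v,x)
\]
on the corresponding neighbourhood of $\cW$. The two functions agree near its boundary.

Write $f=e^{u+i\theta'}$. Where $v\notin J$, the map $(\theta,v,x)$ is a submersion. So the new
zeros are simple, and $(\theta',v,x)$ is a submersion away from them. Near $\{v\in J\}$ we have
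$\theta'=\theta$. Thus $f$ is a book function. The critical points of $u$ on the pages in
$\cC_1$ all lie in $\{x=0\}$, and they are of two kinds.

The first kind are the points of the closed submanifolds $\{x=0,\ v=t_\pm\}$. There $|G|$ has a
non-degenerate local maximum, which gives (A1). These submanifolds fibre over $S^1$, so (A2)
holds with $(w_1,w_2)=(x,v)$.

The second kind are the critical points of $v$. On $\cW$ we have $u=\log G(v)$ near them, and
$G'<0$. In the $x$-direction $u$ has a non-degenerate minimum. So they are now Morse critical
points of index $(m-1)-1=m-2\ge2$.

The values of $u$ at the points of the second kind lie strictly between $\log|G(t_-)|$ and
$\log G(t_+)<\frac32$. So there is a region $\{a\le u\le b\}$ whose interior contains them and
which contains no other critical points. It is a compact bundle over $S^1$ by means of
$\theta'$. Applying Corollary~\ref{cor:flat} to it, with $k=m-2$, makes $f$ admissible.
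\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:book}]
Assume (1). The eigenfunction has zeros, all of them are simple, and
$\kappa(\theta,\theta)\ge1$ by \eqref{eq:polar}. So its argument is an open book.

Conversely, an open book gives a book function with only simple zeros, whose zero set contains
the binding as a union of components. Propositions~\ref{prop:adm} and~\ref{prop:metric} turn it
into an eigenfunction with the prescribed eigenvalues. Again all zeros are simple, and the
binding is a union of components of the zero set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Propositions~\ref{prop:adm} and~\ref{prop:metric} it suffices to find a book function. If $n$
is odd, one exists by Theorem~\ref{thm:quinn}(1).

Let $n=2k$ and let $M$ be simply connected. Denote its signature by $\sigma$, with $\sigma=0$ if
$k$ is odd. The Witt class of the intersection form is $\sigma\langle1\rangle$. Choose $|\sigma|$
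disjoint balls in $M$, identify each with the unit ball of $\C^k$, and put
$f_0=z_1^2+\dots+z_k^2$ on them. On each boundary sphere $\arg f_0$ is the Milnor open book. Its
page is the cotangent disc bundle of $S^{k-1}$, so its Seifert form is unimodular of rank one.
Reversing the orientation of the ball reverses the sign of its invariant. So we can choose the
identifications such that the invariants of the balls add up to $\sigma\langle1\rangle$.

By Theorem~\ref{thm:quinn}(2), the complement of the balls has vanishing invariant, and the open
books extend over it. Inside the balls $\arg f_0$ is constant along rays, so the two structures
fit together along collars. After interpolating the moduli we obtain a book function on $M$ with
$|\sigma|$ Lefschetz zeros.
\end{proof}

\section{Eigenfunctions on three-manifolds}\label{sec:three}

In this section $M$ is a closed connected orientable $3$-manifold. Recall that a graph manifold
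is one which can be cut along tori into circle bundles over surfaces. By geometrisation and the
results of Gromov \cite{Gro} and Soma \cite{Som}, $M$ is a graph manifold if and only if its
simplicial volume $\|M\|$ vanishes.

\subsection{The obstruction}
Let $f$ be a $(-1-c,-1)$-eigenfunction on $(M,g)$, where $c>0$.

\begin{lemma}\label{lem:entropy}
If $\varepsilon>0$ is a regular value of $|f|$, then every component of $E=\{|f|\ge\varepsilon\}$
is a graph manifold.
\end{lemma}

\begin{proof}
By \eqref{eq:polar} the field $V=\nabla\theta/|\nabla\theta|^2$ satisfies $V(\theta)=1$ and
$V(u)=0$. So $E$ is the mapping torus of a diffeomorphism $\varphi$ of a compact surface $P$, and
$u\circ\varphi=u$.

Suppose that $\varphi$ has positive topological entropy. Then it has an ergodic measure of
positive entropy, which gives no mass to the circles $\partial P$. Extend $\varphi$ to a closed
surface. By Katok's theorem \cite[Section 4]{Kat}, the support of such a measure lies in the
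closure of the set of hyperbolic periodic points with transverse homoclinic points. Let $p$ be
such a point in the interior of $P$.

The invariant function $u$ is constant on the stable and unstable manifolds of $p$. So $d(u|_P)$
vanishes at all transverse homoclinic points. These accumulate at $p$ along both invariant
manifolds. Hence the differential and the Hessian of $u|_P$ vanish at $p$. Since $V(u)=0$, the
same is true for $u$ on $M$. This contradicts $\Delta u=-c$.

Therefore $\varphi$ has zero entropy, and its Nielsen--Thurston decomposition has no Anosov or
pseudo-Anosov piece \cite[Expos\'e 10]{FLP}. The mapping torus of a periodic piece is Seifert
fibred, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:dim}
The zero set $Z$ has topological dimension at most one.
\end{lemma}

\begin{proof}
By unique continuation \cite{Aro}, $f$ vanishes to a finite order $d$ at each $p\in Z$. Let $Q$
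be its leading Taylor polynomial in normal coordinates. The terms of lowest order in
$\kappa(f,f)=-f^2$ give $\sum_j(\partial_jQ)^2=0$. So $Q$ is not a function of a single real
linear coordinate. Hence among the real and imaginary parts of the derivatives of $f$ of order
$d-1$ there are two with independent differentials at $p$. Both vanish at all zeros of order $d$.
Near $p$ these zeros therefore lie on a smooth curve.

It follows that $Z$ is covered by countably many compact arcs. The sum theorem of dimension
theory \cite[Chapter III]{HW} gives the claim.
\end{proof}

\begin{proposition}\label{prop:nec}
If $M$ carries an eigenfunction with $\lambda<\mu$, then $M$ is a graph manifold.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dim} we can cover $Z$ by finitely many arbitrarily small open subsets of $M$
without triple intersections. The nerve of this cover is a graph $\Gamma$, and the inclusion of
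the union of these sets into $M$ factors through $\Gamma$ up to homotopy. Choose a regular value
$\varepsilon$ of $|f|$ such that $N=\{|f|\le\varepsilon\}$ lies in this union. Then the identity
of $M$ is homotopic to a map $j$ whose restriction to $N$ factors through $\Gamma$.

The components of $\partial N=\partial E$ fibre over the circle, so they are tori. Every
homomorphism from $\Z^2$ to a free group kills a primitive element, and $\Gamma$ is aspherical.
So the map $\partial N\to\Gamma$ extends over a union $N'$ of solid tori with
$\partial N'=\partial N$. Together with $j|_E$ this gives a map $E\cup N'\to M$. The image of its
fundamental class differs from $[M]$ by a class coming from $H_3(\Gamma)=0$, so it equals $[M]$.

By Lemma~\ref{lem:entropy}, every component of $E\cup N'$ is a closed graph manifold. Hence
$\|M\|\le\|E\cup N'\|=0$.
\end{proof}

\subsection{The construction}

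\begin{proposition}\label{prop:suff}
Let $M$ be a graph manifold and $c>0$. Then $M$ carries a $(-1-c,-1)$-eigenfunction, with only
simple zeros, for some metric.
\end{proposition}

\begin{proof}
\emph{Decomposition.} We can cut $M$ along tori into pieces $\Sigma\times S^1$, where $\Sigma$ is
a compact connected orientable surface with boundary, such that the gluing maps are linear
\cite{Wal,Neu}. Any two primitive classes in $\Z^2$ are joined by a chain in which consecutive
classes form a basis. So after inserting copies of $T^2\times[0,1]$, the two fibres on each torus
form a basis of its homology. Orient the fibres of all pieces. Each torus then has a linear map
$\theta$ to $S^1$ which has degree one on both fibres.

For each piece, extend $e^{i\theta}$ from the boundary to an equivariant complex function. The
signed count $\ell$ of its zeros in $\Sigma$ is the relative Euler number. Together with $\Sigma$
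it determines the piece and the map $\theta$ on its boundary up to isomorphism. If $\ell=0$, cut
out a fibred solid torus and choose $\theta$ on its boundary so that its relative Euler number is
one. Thus we may assume that $\ell\ne0$ for all pieces, and we orient each $\Sigma$ so that
$\ell>0$.

\emph{One piece.} Give $\Sigma$ a metric $g_0$ which equals $dt^2+ds^2$ on a collar, where $t\ge0$
is the distance to the boundary. Choose points $p_1,\dots,p_\ell$ away from the collar, with local
holomorphic coordinates $z$. For $\delta\ge0$ let $u_0$ vanish on $\partial\Sigma$ and satisfy
$\Delta_{g_0}u_0=-\delta$ away from the $p_j$, with $u_0-\log|z|$ smooth near each $p_j$. For
$\delta=0$ the Hopf lemma gives $\partial_tu_0<0$ on $\partial\Sigma$. So for some small
$\delta>0$ there are $0<t_0<c_1$ with $u_0\le-c_1t$ for $t\le t_0$.

Let $0<\eta<c_1t_0-t_0^2$. Then $u_0+\eta$ is larger than $-t^2$ at $t=0$ and smaller at $t=t_0$.
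Let $u$ be a regularised minimum of these two functions for $t\le t_0$, and $u=u_0+\eta$ elsewhere.
Then $u=-t^2$ near $\partial\Sigma$, and $-\Delta_{g_0}u$ extends to a smooth positive function on
$\Sigma$. The metric $g_\Sigma=-c^{-1}(\Delta_{g_0}u)\,g_0$ satisfies $\Delta_{g_\Sigma}u=-c$.

On $(\Sigma\setminus\{p_1,\dots,p_\ell\})\times S^1$, with fibre coordinate $\theta$, put
\[
g=g_\Sigma+(d\theta-*du)^2,\qquad f=e^{u+i\theta}.
\]
The projection to $\Sigma$ is a Riemannian submersion with geodesic fibres. The gradient of $\theta$
is the sum of $\partial_\theta$ and the horizontal lift of the rotated gradient of $u$, and both
are divergence free. This gives \eqref{eq:polar}.

We have $*\,d\log|z|=d\arg z$. So with the fibre coordinate $\theta-\arg z$ near $p_j$, both $g$ and
$f$ extend smoothly over a fibre above $p_j$, along which $f$ has simple zeros. The resulting circle
bundle over $\Sigma$ has relative Euler number $\ell$, so we can identify it with the given piece.

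\emph{Gluing.} Near a boundary torus of any piece, $g$ is invariant under translations of the torus,
and
\[
f=e^{-t^2+i\theta},\qquad dV_g=\tfrac2c\,|dt\,ds\,d\theta|,\qquad
g^{-1}dt=\tfrac c2\,\partial_t,\qquad \kappa(\theta,\theta)=1+2ct^2 .
\]
These data are preserved by $t\mapsto-t$ and by linear automorphisms of the torus which preserve
$\theta$. Hence $f$ and $\Omega=dV_g$ are smooth on $M$.

Near each torus, extend the metrics of both sides across it by their formulas, and interpolate
their inverses by a cut-off function of $t$. The four identities in \eqref{eq:lin2} follow from the
displayed data and the translation invariance, so they persist. We obtain a solution for $f$ on $M$
which is Riemannian away from the tori. Near the tori $df(\partial_s)=0$, and Lemma~\ref{lem:det}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The first statement follows from Propositions~\ref{prop:nec} and~\ref{prop:suff}. Since
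$\lambda\le\mu<0$ for every eigenfunction \cite[Theorem 1]{RS}, only the case $\lambda=\mu$ remains.
In this case $M$ fibres over the circle by \cite{MR}.

Conversely, let $\theta:M\to S^1$ be a fibration. By Moser's theorem on volume forms, we can choose
the monodromy to preserve a positive density on the fibre. Take a metric $d\theta^2+g_\theta$ in
which all $g_\theta$ have this volume density. Then $e^{i\theta}$ is a $(-1,-1)$-eigenfunction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLT} A.~Agrachev, N.~Da Ponte, A.~Lerario and M.~Testa, \emph{Flexibility of
Laplace--Beltrami eigenfunctions under metric variation}, arXiv:2611.03568.

\bibitem{Aro} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957),
235--249.

\bibitem{Cal} E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis
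(Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables
r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{EO} T.~Etg\"u and B.~Ozbagci, \emph{Explicit horizontal open books on some plumbings},
Internat. J. Math. \textbf{17} (2006), 1013--1031.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces},
Ast\'erisque \textbf{66--67} (1979).

\bibitem{GK} D.~Gay and R.~Kirby, \emph{Indefinite Morse $2$-functions; broken fibrations and
generalizations}, Geom. Topol. \textbf{19} (2015), 2465--2534; arXiv:1102.0750.

\bibitem{GK2} D.~Gay and R.~Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016),
3097--3132.

\bibitem{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982),
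5--99.

\bibitem{GM} S.~Gudmundsson and T.~J.~Munn, \emph{Minimal submanifolds via complex-valued
eigenfunctions}, arXiv:2307.16274.

\bibitem{GS} S.~Gudmundsson and A.~Sakovich, \emph{Harmonic morphisms from the classical compact
semisimple Lie groups}, Ann. Global Anal. Geom. \textbf{33} (2008), 343--356.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{Kas} T.~Kastenholz, \emph{Simplicial volume of open books in dimension $4$},
arXiv:2504.10975.

\bibitem{Kat} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms},
Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{Kis} A.~Kislitsyn, \emph{Minimal submanifolds in spheres and complex-valued eigenfunctions},
arXiv:2407.09708.

\bibitem{KS} N.~Kitazawa and O.~Saeki, \emph{Round fold maps on $3$-manifolds}, arXiv:2105.00974.

\bibitem{Lau} F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods},
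Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), 197--221; arXiv:1202.1130.

\bibitem{Mos} J.~Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton Univ. Press,
1973.

\bibitem{MR} T.~J.~Munn and O.~Riedler, \emph{$(\lambda,\lambda)$-eigenfunctions on compact
manifolds}, arXiv:2409.16932.

\bibitem{Neu} W.~D.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface
singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{Qui} F.~Quinn, \emph{Open book decompositions, and the bordism of automorphisms}, Topology
\textbf{18} (1979), 55--73.

\bibitem{Ran} A.~Ranicki, \emph{High-dimensional Knot Theory}, Springer, 1998.

\bibitem{RS} O.~Riedler and A.~Siffert, \emph{Global eigenfamilies on closed manifolds},
arXiv:2401.17750.

\bibitem{Som} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981),
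445--454.

\bibitem{Str} R.~S.~Strichartz, \emph{Harmonic analysis as spectral theory of Laplacians}, J. Funct.
Anal. \textbf{87} (1989), 51--148.

\bibitem{Wal} F.~Waldhausen, \emph{Eine Klasse von $3$-dimensionalen Mannigfaltigkeiten I, II},
Invent. Math. \textbf{3} (1967), 308--333, and \textbf{4} (1967), 87--117.

\bibitem{Win} H.~E.~Winkelnkemper, \emph{Manifolds as open books}, Bull. Amer. Math. Soc. \textbf{79}
(1973), 45--51.

\end{thebibliography}
\end{document}
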